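\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\core}{\operatorname{core}}

\title{A direct proof of the ergodic theorems\\ for invariant upper probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, from the definitions, of the two main results of Feng, Huang, Liu and Zhao on invariant upper probabilities:\\
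$\bullet$ the core of an ergodic upper probability contains exactly one invariant probability $Q$, which is ergodic, and the time averages of each $f\in L^1(Q)$ converge to $\int f\,dQ$;\\
$\bullet$ the subadditive ergodic theorem holds for every invariant upper probability.

Earlier proofs construct invariant probabilities in the core and transfer the theorems of Birkhoff and Kingman from them. We show that this reduction is unnecessary, because the covering argument of Katznelson and Weiss applies directly to the non-invariant members of the core. No ergodic theorem is quoted, and the two proofs use neither Banach limits nor conditional expectations. The measurable space need not be standard.
\end{abstract}

\tableofcontents

\section{Introduction}
The theorems of Birkhoff \cite{Birkhoff} and Kingman \cite{Kingman} describe the growth of additive and subadditive quantities along the orbits of a map that preserves a probability. When the probability is only known to lie in a given family, one may ask instead that the map preserve the upper envelope $V$ of the family. The individual members of the family need not be invariant, so the classical theorems do not apply to them.

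Cerreia-Vioglio, Maccheroni and Marinacci \cite{CMM} proved that time averages of bounded functions still converge in this setting. They also obtained a subadditive theorem for envelopes of invariant probabilities. Feng, Wu and Zhao \cite{FWZ} called $V$ ergodic if every invariant set is $V$-null or has $V$-null complement, and showed that this happens exactly when the limits of those time averages are constant. Feng, Huang, Liu and Zhao \cite{FHLZ} then established the following two results. The terminology is recalled in Section \ref{sec:prelim}.

\medskip\noindent
\textbf{The first main result (Theorem \ref{thm:birkhoff}; \cite[Theorems 3.2 and 3.3]{FHLZ}).}
An invariant upper probability $V$ is ergodic if and only if some ergodic probability $Q\le V$ agrees with $V$ on invariant sets. This is also equivalent to the existence of an ergodic probability $Q$ such that, for all $f\in L^1(\Omega,\F,Q)$,
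\[
\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}f\circ T^i=\int f\,dQ,\quad V\text{-a.s.}
\]
In both statements $Q$ is unique.

\medskip\noindent
\textbf{The second main result (Theorem \ref{thm:kingman}; \cite[Theorem 7.1]{FHLZ}).}
If $V$ is an invariant upper probability and $\{f_n\}_{n\in\N}$ is $V$-a.s.\ subadditive with $|f_n|\le\lambda n$, then $f_n/n$ converges $V$-a.s.\ to a bounded invariant function.

\medskip
In \cite{FHLZ} the second result is stated for standard measurable spaces. We prove both results on arbitrary measurable spaces.

The earlier proofs known to us have two stages. First, each probability $P\le V$ is replaced by its invariant skeleton, an invariant probability that agrees with $P$ on invariant sets. Its existence is due to \cite{CMM}, and Sheng and Song \cite{SS} give a brief construction by a Banach--Mazur limit. Second, a classical ergodic theorem is applied to the skeleton, and the conclusion is carried back to $P$. In \cite{FHLZ}, the first result relies in addition on the ergodic theorem of \cite{FWZ}, and the second on the construction of conditional expectations common to all invariant probabilities. The structure theorems for the core in \cite{SS,FHLZ2}, which assume a weaker form of ergodicity, also start from the skeleton.

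Our observation is that one of the shortest proofs of the classical theorems does not need the first stage. The covering argument of Katznelson and Weiss \cite{KW} cuts an orbit into good blocks and visits to a bad set $E_N$, where $E_N\downarrow\emptyset$. One has to know that the expected frequency of these visits is small, uniformly in time. For every $P\le V$, invariant or not, this is immediate:
\[
\frac1n\sum_{i=0}^{n-1}P(T^{-i}E_N)\le V(E_N)\longrightarrow0\quad\text{as }N\to\infty.
\]
The outcome is a reverse Fatou inequality for ergodic averages (Proposition \ref{prop:fatou}). Applied to a set and to its complement, it produces $Q$ as the frequency of visits. Applied once more, with $P=Q$, it gives the theorem for integrable functions. The same covering and the same inequality give the subadditive theorem.

When $V$ is a probability, the two main results are Birkhoff's theorem for ergodic systems and Kingman's theorem for linearly bounded sequences. Every proof must therefore quote or reprove those theorems. The whole argument below is about as long as a proof of these special cases, and it uses only elementary integration theory. The skeleton and the common conditional expectation come out at the end, as ordinary limits (Corollary \ref{cor:limit}).

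The covering argument itself is not new. It comes from Kamae \cite{Kamae} and Katznelson and Weiss \cite{KW}, and our treatment of subadditive sequences follows the plan of Steele \cite{Steele}. Gray \cite[Section 7.2]{Gray} uses it for the asymptotically mean stationary measures of \cite{GK}. There the convergence of $\frac1n\sum_{i<n}P\circ T^{-i}$ is a hypothesis, whereas here it is a conclusion. For an earlier use of uniform integrability in pointwise ergodic theory, see Ito \cite{Ito}.

Section \ref{sec:prelim} contains the definitions and their immediate consequences. The first main result is proved in Section \ref{sec:birkhoff}, and the second in Section \ref{sec:kingman}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $(\Omega,\F)$ is a measurable space, $T:\Omega\to\Omega$ is measurable, and $\N=\{1,2,\ldots\}$. We write $B(\Omega,\F)$ for the bounded measurable real functions. Elements of $L^1(\Omega,\F,Q)$ are real-valued functions defined everywhere.

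\subsection{Upper probabilities}
An \emph{upper probability} is a set function $V(B)=\max_{P\in\Lambda}P(B)$, $B\in\F$, where $\Lambda$ is a nonempty set of probabilities that is compact in the topology of setwise convergence. A statement holds \emph{$V$-a.s.} if it holds outside a set $B\in\F$ with $V(B)=0$. Countable unions of $V$-null sets are $V$-null. Moreover, for measurable sets $E_N$,
\begin{equation}\label{eq:cont}
E_N\downarrow\emptyset\quad\text{implies}\quad V(E_N)\to0.
\end{equation}
Indeed, for $\epsilon>0$ the closed sets $\{P\in\Lambda:P(E_N)\ge\epsilon\}$ decrease and have empty intersection, so one of them is empty.

The \emph{core} of $V$, written $\core(V)$, is the set of finitely additive probabilities $P$ on $\F$ with $P\le V$. By \eqref{eq:cont}, its members are $\sigma$-additive. Since it contains $\Lambda$, we have $V=\max_{P\in\core(V)}P$.

\subsection{Invariance and ergodicity}
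Let $\I=\{B\in\F:T^{-1}B=B\}$. We write $\M(T)$ for the $T$-invariant probabilities, and $\M^e(T)$ for the ergodic ones, that is, those taking only the values $0$ and $1$ on $\I$. A measurable function $u$ is \emph{invariant} if $u\circ T=u$ everywhere. For measurable $f:\Omega\to\mathbb{R}$, put
\[
S_nf=\sum_{i=0}^{n-1}f\circ T^i,\qquad A_nf=\frac1nS_nf,\qquad \overline f=\limsup_{n\to\infty}A_nf.
\]
The function $\overline f$ is invariant, because $S_{n+1}f=f+(S_nf)\circ T$.

The upper probability $V$ is \emph{invariant} if $V(T^{-1}B)=V(B)$ for all $B\in\F$. In that case, for $P\in\core(V)$, $B\in\F$ and $n\in\N$,
\begin{equation}\label{eq:dom}
P_n(B):=\int A_n1_B\,dP=\frac1n\sum_{i=0}^{n-1}P(T^{-i}B)\le V(B).
\end{equation}

An invariant $V$ is \emph{ergodic} if $V(B)=0$ or $V(B^c)=0$ for each $B\in\I$. For $P\in\core(V)$, the first alternative gives $P(B)=0$ and the second gives $P(B)=1$. Hence, for ergodic $V$,
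\begin{equation}\label{eq:01}
P(B)=V(B)\in\{0,1\}\quad\text{for all }B\in\I\text{ and }P\in\core(V).
\end{equation}
In particular, the condition $V(B)\in\{0,1\}$, which is part of the definition in \cite{FWZ,FHLZ}, holds automatically. Also, every invariant function $u$ is then $V$-a.s.\ constant. To see this, fix $P\in\core(V)$. The sets $\{u>t\}$ have $P$-probability $0$ or $1$, so $u$ is $P$-a.s.\ equal to a constant $c$, and \eqref{eq:01} gives $V(u\ne c)=0$.

\section{Birkhoff's ergodic theorem for upper probabilities}\label{sec:birkhoff}
In this section we prove an inequality valid for all invariant upper probabilities, and deduce the first main result from it.

\subsection{A reverse Fatou inequality for invariant upper probabilities}
We begin with the covering argument of \cite{KW,Steele}, written as an induction. It involves no measure.

\begin{lemma}\label{lem:cover}
Let $X\subset\Omega$ satisfy $TX\subset X$, and let $C\ge0$. Suppose that the functions $h_n:X\to\mathbb{R}$ satisfy $h_1\le C$ and $h_{n+m}\le h_n+h_m\circ T^n$ for all $n,m\in\N$. Put
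\[
E_N=\{\omega\in X:h_k(\omega)>0\text{ for all }1\le k\le N\}.
\]
Then $h_n\le C(S_n1_{E_N}+N)$ on $X$ for all $n,N\in\N$.
\end{lemma}
\begin{proof}
Fix $N$ and use induction on $n$. If $n\le N$, then $h_n\le S_nh_1\le CN$. Let $n>N$ and $\omega\in X$. If $\omega\in E_N$, take $k=1$; otherwise take $k\le N$ with $h_k(\omega)\le0$. In both cases $h_k(\omega)\le CS_k1_{E_N}(\omega)$, and so
\begin{align*}
h_n(\omega)&\le h_k(\omega)+h_{n-k}(T^k\omega)\\
&\le CS_k1_{E_N}(\omega)+C\big(S_{n-k}1_{E_N}(T^k\omega)+N\big)=C\big(S_n1_{E_N}(\omega)+N\big).\qedhere
\end{align*}
\end{proof}

For invariant $P$, the next statement is the inequality $\int\overline f\,dP\le\int f\,dP$ of \cite{KW}.

\begin{prop}\label{prop:fatou}
Let $V$ be an invariant upper probability and $P\in\core(V)$. Then, for every measurable $f:\Omega\to[0,\infty)$,
\[
\int\overline f\,dP\le\liminf_{n\to\infty}\int A_nf\,dP.
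\]
\end{prop}
\begin{proof}
For $C\in\N$, the function $\varphi=\min\{\overline f,C\}-1/C$ is bounded and invariant. Apply Lemma \ref{lem:cover} to $X=\Omega$ and $h_n=n\varphi-S_nf$. Since $\varphi<\overline f$ everywhere, $E_N\downarrow\emptyset$. Dividing the conclusion of the lemma by $n$, integrating and using \eqref{eq:dom}, we get
\[
\int\varphi\,dP\le\int A_nf\,dP+CV(E_N)+\frac{CN}{n}.
\]
Take the lower limit in $n$. Then let $N\to\infty$, using \eqref{eq:cont}, and finally let $C\to\infty$, using monotone convergence.
\end{proof}

\subsection{Proof of the first main result}

\begin{theorem}\label{thm:birkhoff}
For an invariant upper probability $V$, the following are equivalent:
\begin{enumerate}
\item $V$ is ergodic;
\item there is $Q\in\M^e(T)\cap\core(V)$ with $P|_{\I}=Q|_{\I}$ for all $P\in\core(V)$;
\item there is $Q\in\M^e(T)\cap\core(V)$ with $V|_{\I}=Q|_{\I}$;
\item there is $Q\in\M^e(T)$ such that $A_nf\to\int f\,dQ$, $V$-a.s., for each $f\in L^1(\Omega,\F,Q)$.
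\end{enumerate}
In this case $\M(T)\cap\core(V)$ has exactly one element, and this element is the only possible $Q$ in each of \textup{(ii)}, \textup{(iii)} and \textup{(iv)}.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii) and (iv). Let $P\in\core(V)$, and let $f\ge0$ be measurable and real-valued. The invariant function $\overline f$ is $V$-a.s.\ constant, so Proposition \ref{prop:fatou} reads
\begin{equation}\label{eq:key}
\limsup_{n\to\infty}A_nf\le\liminf_{n\to\infty}\int A_nf\,dP,\quad V\text{-a.s.}
\end{equation}

\textbf{Step 1.} Construction of $Q$.

For $B\in\F$, apply \eqref{eq:key} to $1_B$ and to $1-1_B$. This gives
\[
\limsup_{n\to\infty}A_n1_B\le\liminf_{n\to\infty}P_n(B)\le\limsup_{n\to\infty}P_n(B)\le\liminf_{n\to\infty}A_n1_B,\quad V\text{-a.s.}
\]
So the four terms are equal to one number $Q(B)$:
\begin{equation}\label{eq:Q}
Q(B)=\lim_{n\to\infty}P_n(B)=\lim_{n\to\infty}A_n1_B,\quad V\text{-a.s.}
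\end{equation}
The last expression shows that $Q$ does not depend on $P$. The middle one shows that $Q$ is a finitely additive probability, and that it is invariant, since $|P_n(T^{-1}B)-P_n(B)|\le1/n$. By \eqref{eq:dom}, $Q$ lies in $\core(V)$, and so it is $\sigma$-additive. On $\I$ we have $P_n=P$, and hence $Q=P$. By \eqref{eq:01}, $Q$ is ergodic. This proves (ii).

\textbf{Step 2.} Convergence for integrable functions.

Let $f\in L^1(\Omega,\F,Q)$. By linearity we may assume $f\ge0$. By \eqref{eq:Q}, $A_ns\to\int s\,dQ$, $V$-a.s., for every simple function $s$. Taking a sequence of simple functions increasing to $f$, we get $\liminf_nA_nf\ge\int f\,dQ$, $V$-a.s. Since $Q$ is invariant, \eqref{eq:key} with $P=Q$ gives $\limsup_nA_nf\le\int f\,dQ$, $V$-a.s. This proves (iv).

\medskip
(ii) $\Rightarrow$ (iii). Take the maximum over $P\in\core(V)$.

(iii) $\Rightarrow$ (i). For $B\in\I$, one of the invariant sets $B$, $B^c$ is $Q$-null, and hence $V$-null.

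(iv) $\Rightarrow$ (i). For $B\in\I$ we have $A_n1_B=1_B$. Thus $1_B$ is $V$-a.s.\ constant, that is, $V(B)=0$ or $V(B^c)=0$.

It remains to prove uniqueness. If $P\in\M(T)\cap\core(V)$, then $P_n=P$, and \eqref{eq:Q} gives $P=Q$. If $Q'$ is as in (iv), then $A_n1_B\to Q'(B)$, $V$-a.s., for each $B\in\F$, and \eqref{eq:Q} gives $Q'=Q$.
\end{proof}

\section{Subadditive ergodic theorem for upper probabilities}\label{sec:kingman}
We now apply Lemma \ref{lem:cover} to a general subadditive sequence. The visits to the bad set are controlled by Proposition \ref{prop:fatou}, which together with \eqref{eq:dom} gives
\begin{equation}\label{eq:freq}
\int\overline{1_E}\,dP\le V(E)\quad\text{for all }E\in\F\text{ and }P\in\core(V).
\end{equation}

\subsection{Proof of the second main result}

\begin{theorem}\label{thm:kingman}
Let $V$ be an invariant upper probability, and let $\{f_n\}_{n\in\N}$ be measurable functions such that
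\begin{enumerate}
\item for some $\lambda>0$, $|f_n|\le\lambda n$ on $\Omega$ for all $n\in\N$;
\item $f_{n+m}\le f_n+f_m\circ T^n$, $V$-a.s., for all $n,m\in\N$.
\end{enumerate}
Then $f_n/n$ converges $V$-a.s.\ to a bounded invariant function $f^*$. If $V$ is ergodic, then $f^*$ is $V$-a.s.\ constant.
\end{theorem}
\begin{proof}
Let $X$ be the set of $\omega$ such that all the inequalities in (ii) hold at all the points $T^j\omega$, $j\ge0$. Then $TX\subset X$, and $V(X^c)=0$ by the invariance of $V$. Put
\[
g=\liminf_{n\to\infty}\frac{f_n}{n},\qquad G=\limsup_{n\to\infty}\frac{f_n}{n},\qquad f^*=\limsup_{k\to\infty}g\circ T^k.
\]
The function $f^*$ is invariant and $|f^*|\le\lambda$. On $X$, the inequality $f_{n+1}\le f_1+f_n\circ T$ gives $g\le g\circ T$. Therefore $g\le g\circ T^k\uparrow f^*$ on $X$.

\textbf{Step 1.} $g\ge f^*$, $V$-a.s.

Let $\epsilon>0$ and $D=\{g<f^*-\epsilon\}$. The sets $X\cap T^{-k}D=X\cap\{g\circ T^k<f^*-\epsilon\}$ decrease to $\emptyset$. By invariance and \eqref{eq:cont}, $V(D)=V(X\cap T^{-k}D)\to0$. Thus $V(D)=0$ for every $\epsilon>0$.

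\textbf{Step 2.} $G\le f^*$, $V$-a.s.

Let $\epsilon>0$, and apply Lemma \ref{lem:cover} to $h_n=f_n-n(f^*+\epsilon)$ on $X$, with $C=2\lambda$. Since $g<f^*+\epsilon$ on $X$, we have $E_N\downarrow\emptyset$. Dividing by $n$ and taking upper limits gives
\[
(G-f^*)^+\le\epsilon+2\lambda\,\overline{1_{E_N}}\quad\text{on }X.
\]
By \eqref{eq:freq}, $\int(G-f^*)^+dP\le\epsilon+2\lambda V(E_N)$ for every $P\in\core(V)$. Letting $N\to\infty$ and $\epsilon\to0$, we obtain $P(G>f^*)=0$ for all such $P$. Hence $V(G>f^*)=0$.

The two steps give $g=G=f^*$, $V$-a.s. If $V$ is ergodic, then $f^*$, being invariant, is $V$-a.s.\ constant.
\end{proof}

\begin{rem}
The compactness of $\Lambda$ enters only through \eqref{eq:cont}. Both proofs therefore apply as they stand if an upper probability is defined, as in \cite{FHLZ2}, to be a supremum of probabilities that satisfies \eqref{eq:cont}.
\end{rem}

\subsection{Invariant skeletons and common conditional expectations}
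The proofs of the two main results are complete. We finish by recovering the tools of the earlier proofs, and the formula for $f^*$ found in \cite{FHLZ}. Following that paper, a \emph{common conditional expectation} of $f\in B(\Omega,\F)$ is an $\I$-measurable function that is a version of $\mathbb{E}_P(f\mid\I)$ for every $P\in\M(T)$.

\begin{cor}\label{cor:limit}
Let $V$ be an invariant upper probability.
\begin{enumerate}
\item For $f\in B(\Omega,\F)$, we have $A_nf\to\overline f$, $V$-a.s., and $\overline f$ is a common conditional expectation of $f$.
\item For $P\in\core(V)$, the limit $\hat P(B)=\lim_nP_n(B)$ exists for all $B\in\F$. Moreover, $\hat P\in\M(T)\cap\core(V)$ and $\hat P|_{\I}=P|_{\I}$.
\item In Theorem \ref{thm:kingman}, let $g_m$ be any common conditional expectation of $f_m/m$. Then $f^*=\inf_{m\in\N}g_m$, $V$-a.s.
\end{enumerate}
\end{cor}
\begin{proof}
(i). The convergence is Theorem \ref{thm:kingman} for $f_n=S_nf$. Each $P\in\M(T)$ is itself an invariant upper probability, so the convergence also holds $P$-a.s. For $B\in\I$, bounded convergence gives $\int_B\overline f\,dP=\lim_n\int_BA_nf\,dP=\int_Bf\,dP$.

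(ii). The limit exists by (i) and bounded convergence. Its properties follow as in Step 1 of the proof of Theorem \ref{thm:birkhoff}.

(iii). The set $\{f^*\ne\inf_mg_m\}$ belongs to $\I$. By (ii), it suffices to show that it is null for each $P\in\M(T)\cap\core(V)$. For such $P$ and $B\in\I$, subadditivity gives $\int_Bf_{km}\,dP\le k\int_Bf_m\,dP$. Dividing by $km$ and letting $k\to\infty$, we get $\int_Bf^*dP\le\int_Bg_m\,dP$. Thus $f^*\le\inf_mg_m$, $P$-a.s. Equality holds $P$-a.s.\ because $\int g_m\,dP=\frac1m\int f_m\,dP\to\int f^*dP$.
\end{proof}

\end{document}
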